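\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem*{thmmain}{Theorem \ref{thm:main}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{example}{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\var}{\operatorname{var}}

\begin{document}

\title{Look-back distances and excess entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random Markov process draws an independent look-back distance at each step and consults only that much of its past. In this paper, we determine the best polynomial decay of the look-back distance that can be achieved within an isomorphism class, up to a Bernoulli factor. Suppose that an ergodic process on a finite alphabet has block entropies $nh+O(n^{\delta})$ with $\delta<1$. It is shown that, for every $\alpha<1-\delta$, its product with a Bernoulli shift is isomorphic to a random Markov process on a finite alphabet whose look-back distance has tail $O(n^{-\alpha})$. For every $\alpha<(1-\delta)/2$, the new process can also be chosen to have a strictly positive $g$-function, with variations $O(n^{-\alpha})$.

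Both statements have converses, so the optimal regularity of a $g$-function representing a given system is measured by an entropy invariant. Examples are given to show that this invariant takes every value in $[0,1]$. In particular, for every $\alpha<1/2$, every irrational rotation is a factor of a positive $g$-measure with variations $O(n^{-\alpha})$, whereas variations $o(n^{-1/2})$ are known to force the Bernoulli property.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Definitions and results}

Random Markov processes, introduced by Kalikow~\cite{Kal90} and studied further by Bushaw, Gunderson and Kalikow~\cite{BGK}, are Markov chains whose order is drawn afresh at every step. A question going back to \cite{Kal90} asks which processes of finite entropy can be extended to a random Markov process on a finite alphabet. The paper \cite{BGK} repeats this question, asks about extensions whose dependence on the past decays quickly, and calls for an isomorphism theory of such classes of processes. Here we give such a theory for polynomial rates of decay.

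All processes are stationary and indexed by $\ZZ$. Intervals are intervals of integers, $X_J$ is the word that $X$ spells on $J$, and $X_{\le t}$ is the past up to time $t$. Total variation distance is written $\|\cdot\|$, and logarithms are natural. Factors, extensions and isomorphisms are those of the associated measure-preserving systems.

\begin{defi}[Random Markov process]
A process $X$ is a \emph{random Markov process} if{f} it has a stationary coupling with a sequence $(L_i)$ of positive integers, the \emph{look-back distances}, with the following two properties. First, $L_0$ is independent of $(X_i,L_i)_{i<0}$. Second, on the event $\{L_0=n\}$ the conditional law of $X_0$ given $X_{<0}$ depends only on $X_{[-n,-1]}$.
\end{defi}

A \emph{$g$-function} for $X$ is a version $g(a\mid x)$ of $\PP(X_0=a\mid X_{<0}=x)$ that is defined for all pasts $x$. The law of $X$ is then a \emph{$g$-measure}. The \emph{variation} $\var_n$ is the supremum of $|g(a\mid x)-g(a\mid x')|$ over all $a$ and all pasts $x,x'$ that agree in their last $n$ letters. On a finite alphabet, $X$ is a \emph{uniform martingale} if{f} it has a $g$-function with $\var_n\to0$. We call it \emph{positive} if this $g$-function is bounded away from $0$. A random Markov process has a $g$-function with $\var_n\le\PP(L_0>n)$.

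These notions concern the worst possible past. The next one concerns the average past.

\begin{defi}[Excess entropy]
Let $X$ be a process on a finite alphabet, with entropy $h$. Its \emph{excess entropy} is
\[
\cE_X(n)=H(X_{[1,n]})-nh=I(X_{\le0};X_{[1,n]})=\sum_{i=0}^{n-1}p(i),
\]
where $p(i)=H(X_0\mid X_{[-i,-1]})-h$ decreases to $0$.
\end{defi}

In one direction, the comparison is elementary.

\begin{prop}\label{prop:easy}
Let $X$ be a process on a finite alphabet $A$. If $X$ is a random Markov process, then $\cE_X(n)\le\log|A|\sum_{i<n}\PP(L_0>i)$. If $X$ is a positive uniform martingale, then $\cE_X(n)\le C\sum_{i<n}\var_i^2$ for some constant $C$.
\end{prop}

For a fixed process there is no converse. An irrational rotation coded by two arcs has $\cE_X(n)=O(\log n)$ and is not a uniform martingale. Our main result is that both inequalities can be reversed, with an arbitrarily small loss in the exponent, after a change of generator.

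\begin{defi}[Model]
A \emph{model} of $X$ is a process on a finite alphabet that is isomorphic to $X\times B$ for some Bernoulli shift $B$ of finite, possibly zero, entropy.
\end{defi}

\begin{thm}\label{thm:main}
Let $X$ be an ergodic process on a finite alphabet with $\cE_X(n)=O(n^\delta)$, where $0\le\delta<1$.
\begin{enumerate}[(a)]
\item For every $\alpha<1-\delta$, $X$ has a model that is a random Markov process with $\PP(L_0>n)=O(n^{-\alpha})$.
\item For every $\alpha<(1-\delta)/2$, $X$ has a model that is a positive random Markov process with $\var_n\le\PP(L_0>n)=O(n^{-\alpha})$.
\end{enumerate}
\end{thm}

No mixing, continuity or positivity is assumed of $X$. Let $\delta(X)$ be the infimum of those $\delta\in[0,1]$ for which $X$ has a model $G$ with $\cE_G(n)=O(n^\delta)$. This is an isomorphism invariant. A model of a model of $X$ is a model of $X$, so Proposition~\ref{prop:easy} and Theorem~\ref{thm:main} give the following identities, in which $\sup\emptyset=0$.

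\begin{cor}\label{cor:exponents}
For every ergodic process $X$ on a finite alphabet,
\begin{align*}
\sup\{\alpha\in(0,1]&:\text{some random Markov model has }\PP(L_0>n)=O(n^{-\alpha})\}=1-\delta(X),\\
\sup\{\alpha\in(0,\tfrac12]&:\text{some positive model has }\var_n=O(n^{-\alpha})\}=\tfrac12(1-\delta(X)).
\end{align*}
\end{cor}

Every value of the invariant occurs, and the exponents in Theorem~\ref{thm:main} cannot be improved even if arbitrary extensions are allowed in place of models.

\begin{thm}\label{thm:sharp}
For every $\delta\in[0,1]$ there is an ergodic binary process $Z$ of zero entropy such that $\cE_Z(n)=O(n^{\delta'})$ for all $\delta'>\delta$, while no extension $G$ of $Z$ on a finite alphabet has $\cE_G(n)=O(n^{\delta'})$ with $0\le\delta'<\delta$. In particular, $\delta(Z)=\delta$.
\end{thm}

Theorem~\ref{thm:main} is proved in Sections~\ref{sec:sim} and~\ref{sec:models}. Section~\ref{sec:lower} contains the proofs of Proposition~\ref{prop:easy} and Theorem~\ref{thm:sharp}, together with applications to rotations and to the $T,T^{-1}$ process. Some open questions are collected in Section~\ref{sec:open}.

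\subsection{Background}\label{sec:background}

Fast decay of the dependence on the past leaves no room for interesting isomorphism types. Kalikow~\cite{Kal90} showed that a weakly mixing random Markov process on a finite alphabet with $\EE L_0<\infty$ is weak Bernoulli. For positive $g$-functions, Johansson and \"Oberg~\cite{JO} proved that the $g$-measure is unique when $\sum\var_n^2<\infty$. Johansson, \"Oberg and Pollicott~\cite{JOP} proved that it is unique and Bernoulli when $\var_n=o(n^{-1/2})$. This is why the suprema in Corollary~\ref{cor:exponents} stop at $1$ and $1/2$.

Beyond these thresholds, Bramson and Kalikow~\cite{BK} found a positive continuous $g$-function with several $g$-measures. Berger, Hoffman and Sidoravicius~\cite{BHS} did so with variations in $\ell^{2+\varepsilon}$. Their example was used in~\cite{BCJO} to build a unique $g$-measure that is not weakly mixing.

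The results closest to Theorem~\ref{thm:main} are the following. Kalikow~\cite{Kal90} constructed a uniform martingale that is $K$ and not Bernoulli. Kalikow, Katznelson and Weiss~\cite{KKW} extended every zero-entropy process to a uniform martingale on a finite alphabet. Kalikow~\cite{Kal12} extended every aperiodic process to one on a countable alphabet, and obtained an isomorphism for processes of positive entropy with the weak Pinsker property. That property was later established in general by Austin~\cite{Austin}. These results do not relate the rate of decay to an invariant of the system. For background on excess entropy see~\cite{CF}. The lower bound in Theorem~\ref{thm:sharp} is an argument of slow entropy type, in the sense of Katok and Thouvenot~\cite{KT} and Ferenczi~\cite{Fer}.

Several ideas in the proof are borrowed. Information is passed from long scales to short ones through weak biases, as in \cite{BK,BHS}, and the scales are marked out by rare words, as in Keane and Smorodinsky~\cite{KS}. Describing a sample by its rank in a shared random list comes from channel simulation~\cite{HJMR,LEG}. Sending hashes of a growing word to a receiver with side information combines random binning~\cite{SW} with tree codes~\cite{Sch,SM}. The estimates needed here are all proved below.

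The isomorphism itself comes from Thouvenot's relative version of Ornstein's factor theorem.

\begin{thm}[Thouvenot~\cite{Thou}]\label{thm:thou}
Let $X$ be an ergodic process on a finite alphabet and let $W$ be an i.i.d.\ process independent of $X$. Let $G$ be a factor of $(X,W)$ on a finite alphabet, and suppose that $X$ is measurable with respect to $G$. Then $G$ is a model of $X$.
\end{thm}

We apply this with $W$ of infinite entropy. That case follows from the case of finite-valued $W$ by approximating $G_0$ by functions of $X$ and finite quantizations of $W$, since being finitely determined relative to $X$ is preserved by limits of partitions.

\section{Simulation from independent symbols}\label{sec:sim}

The proof of Theorem~\ref{thm:main} has two parts. In this section, $X$ is coupled with a sequence $U$ of independent symbols so that, given $U$, a stretch of $X$ of length $n$ can usually be described in about $n^\delta$ bits. In Section~\ref{sec:models}, the model displays $U$ openly and carries the missing bits by weak signals.

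Throughout both sections, $X$ is ergodic on an alphabet $A$ with $2\le|A|<\infty$, and $\cE_X(n)=O(n^\delta)$. We may assume that $0<\delta<1$. Fix $\eta>0$ so small that
\[
\gamma=\frac{1-\delta}{1+2\eta}>2\eta .
\]
Note that $\gamma-2\eta\to1-\delta$ as $\eta\to0$. The constants $C,c>0$ depend only on $X$ and $\eta$, and may change from line to line. For a word $y$, let $Q_y$ be the conditional law of the next $m$ letters of $X$ given that the preceding letters spell $y$. The length $m$ will be clear from the context, and $Q_y$ is arbitrary if $y$ has probability zero. For an infinite past $x$, the same conditional law is written $\mu_x$.

\subsection{Blocks}

For $k\ge1$, set
\[
D_k=2^{k^3},\qquad D_k^+=k^7D_k,\qquad n_k=\lceil D_k^{1/\gamma}\rceil ,
\]
and let $n_0=0$. Then $D_{k+1}=D_k^{1+o(1)}$. Since $p$ is decreasing, $p(i)\le C(i+1)^{\delta-1}$, and so
\begin{equation}\label{eq:pnk}
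p(n_k)\le CD_k^{-1-2\eta}.
\end{equation}

Let $\beta$ be a sequence of independent fair bits, independent of $X$. For $k\ge1$, call $t$ a \emph{$k$-mark} if $\beta_t=1$ and the preceding $k^3-1$ bits are $0$. This has probability $1/D_k$. Every time is a $0$-mark. A \emph{$k$-block}, or block of \emph{level} $k$, is an interval $(a,b]$ between consecutive $k$-marks.

For $k\ge1$, a $k$-block $J$ has length at least $k^3$ and is a union of $(k-1)$-blocks, its \emph{children}. These are determined by the word $\beta_J$, the \emph{shape} of $J$. By looking at disjoint intervals of length $k^3$, we see that
\begin{equation}\label{eq:long}
\PP(\text{the $k$-block containing $0$ has length at least }D_k^+)\le Ce^{-k^4/3}.
\end{equation}

Given a finite set $\cU$, we construct for each shape of $k$-block, of length $m$, a map
\[
f_k:A^{n_k}\times\cU^m\to A^m .
\]
The shape is suppressed from the notation. The first argument is the \emph{context}, and a longer context is truncated to its last $n_k$ letters. The map $f_0$ is a constant letter. Once $f_{k-1}$ is known, let $\bar f_k(x,u)$ be the word obtained by applying $f_{k-1}$ to the children in order, each time with the context formed by $x$ and the letters written so far. Let $P_x$ and $\bar P_x$ be the laws of $f_k(x,u)$ and $\bar f_k(x,u)$ for uniformly random $u$.

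\begin{lem}\label{lem:maps}
The set $\cU$ and the maps $f_k$ can be chosen as follows. For each $k\ge1$ and each shape of length $m$, every $u\in\cU^m$ and every word $y$ of length at most $n_k$ determine an ordering of $A^m$, and for all $x\in A^{n_k}$:
\begin{enumerate}[(i)]
\item $\|P_x-Q_x\|\le2/D_k$;
\item the proportion of $u$ with $f_k(x,u)\ne\bar f_k(x,u)$ is at most $\|\bar P_x-Q_x\|$;
\item if $w=f_k(x,u)\ne\bar f_k(x,u)$ and $Q_y(w)>0$, then the rank of $w$ in the $(u,y)$-ordering is at most $(mD_k)^C\max\{1,Q_x(w)/Q_y(w)\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $|\cU|\ge4|A|^2$, subject to one more lower bound below, and use induction on $k$. Fix a shape and let $N=|\cU|^m$. For $u\in\cU^m$ and $w\in A^m$, let $\xi(u,w)$ be independent and uniform on $[0,1]$. The $(u,y)$-ordering lists the words by increasing $\xi(u,w)/Q_y(w)$, with those of probability zero last.

Fix $x$ and start from the map $\bar f_k(x,\cdot)$. Each word $w$ with $\bar P_x(w)>Q_x(w)$ releases $\lfloor N(\bar P_x(w)-Q_x(w))\rfloor$ of its preimages, chosen without reference to $\xi$. The words with $\bar P_x(w)<Q_x(w)$ then take turns. Such a word has demand $\lfloor N(Q_x(w)-\bar P_x(w))\rfloor$. Up to this demand, it claims as many as it can of the released and unclaimed points $u$ that satisfy
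\begin{equation}\label{eq:eligible}
\xi(u,w)\le2D_kQ_x(w).
\end{equation}
Set $f_k(x,u)=w$ if $w$ claims $u$, and $f_k(x,u)=\bar f_k(x,u)$ if no word does. Then (ii) holds.

Say that the turn of $w$ \emph{fails} if $Q_x(w)\ge N^{-1/2}$, its demand is not met, and at least $N/D_k$ released points remain unclaimed after it. This is impossible if $2D_kQ_x(w)\ge1$. Otherwise, note that $\xi(\cdot,w)$ is independent of the earlier turns. If at least $N/D_k$ points are available, the number of them satisfying \eqref{eq:eligible} is binomial with mean at least $2NQ_x(w)$. By Chernoff's bound, the turn fails with probability at most $\exp(-\sqrt N/4)$. There are $|A|^{n_k+m}$ pairs $(x,w)$, and $n_k\le2^{1+m/\gamma}$ because $m\ge k^3$. So if $\cU$ is large enough in terms of $|A|$ and $\gamma$, the probability that some turn fails is less than $1/2$.

Suppose that no turn fails. If fewer than $N/D_k$ released points are unclaimed at the end, then $\sum_w(P_x(w)-Q_x(w))^+\le1/D_k+|A|^m/N$. If not, then $\sum_w(Q_x(w)-P_x(w))^+\le|A|^mN^{-1/2}$. Since $|A|^mN^{-1/2}\le2^{-m}\le1/D_k$, (i) follows.

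For an integer $i\ge1$, the number of words $w$ with $Q_y(w)>0$ and $\xi(u,w)\le iQ_y(w)$ is a sum of independent indicators of total mean at most $i$. It therefore exceeds $3i+z$ with probability at most $e^{-i-z}$. For $z=C(m+n_k)$, the probability that this happens for some $(i,u,y)$ is less than $1/2$. Fix $\xi$ so that neither this nor a failed turn occurs. By \eqref{eq:eligible}, the rank in (iii) is at most $3\lceil2D_kQ_x(w)/Q_y(w)\rceil+z$, which gives the stated bound.
\end{proof}

\subsection{The coupling}

Let $V=(V_{k,t})_{k\ge0,\,t\in\ZZ}$ be independent uniform variables on $[0,1]$, independent of $(X,\beta)$.

\begin{lem}\label{lem:coupling}
There is a factor $U$ of $(X,\beta,V)$, with values in $\cU$, that has the following properties.
\begin{enumerate}[(i)]
\item For each $t$, with probability at least $1-D_j^{-\eta+o(1)}$, every block $J=(a,b]$ of level $k\ge j$ that contains $t$ satisfies
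\[
X_J=f_k(X_{\le a},U_J)=\bar f_k(X_{\le a},U_J).
\]
\item As $\Delta\to\infty$, the total variation distance between the joint law of
\[
(\beta_0,U_0)\quad\text{and}\quad(X_{\le-\Delta},\beta_{<0},U_{<0})
\]
and the product of the uniform law with the law of the second item tends to $0$.
\end{enumerate}
\end{lem}

\begin{proof}
We construct processes $U^{(k)}$ with the following conditional law given $(X,\beta)$. The restrictions to different $k$-blocks are independent. On the $k$-block $J=(a,b]$, the word $U^{(k)}_J$ is uniform on
\[
\{u:f_k(X_{\le a},u)=X_J\},
\]
or on all of $\cU^J$ if this set is empty. Let $U^{(0)}_t$ be a uniform symbol read from $V_{0,t}$. For $k\ge1$, use $V_{k,b}$ to obtain $U^{(k)}_J$ from $U^{(k-1)}_J$ by a maximal coupling of their conditional laws. Thus $U^{(k)}_J$ is a function of $X_{\le b}$, the shape of $J$, and the variables $V_{i,t}$ with $t\in J$.

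Call $J$ \emph{good} if $U^{(k)}_J=U^{(k-1)}_J$ and
\[
X_J=f_k(X_{\le a},U^{(k)}_J)=\bar f_k(X_{\le a},U^{(k)}_J).
\]
To estimate the probability of this, fix $\beta$, let $k\ge2$, and write $x=X_{\le a}$. The expected relative entropy of $\mu_x$ with respect to the law $Q_x$ given the last $n_k$ letters is at most $|J|p(n_k)$. By Pinsker's inequality and Lemma~\ref{lem:maps}(i),
\begin{equation}\label{eq:eJ}
\EE\|\mu_x-Q_x\|\le\sqrt{|J|p(n_k)},\qquad
\EE\|\mu_x-P_x\|\le e(J):=\sqrt{|J|p(n_k)}+2/D_k .
\end{equation}

Let $\lambda$ and $\bar\lambda$ be the conditional laws, given $x$, of $(X_J,U^{(k)}_J)$ and $(X_J,U^{(k-1)}_J)$. Let $\phi$ and $\bar\phi$ be the laws of $(f_k(x,u),u)$ and $(\bar f_k(x,u),u)$ for uniform $u$. The laws $\lambda$ and $\phi$ have the same conditional law of the second coordinate given the first. Hence
\begin{equation}\label{eq:lambdaphi}
\|\lambda-\phi\|=\|\mu_x-P_x\|.
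\end{equation}
The laws $\bar\lambda$ and $\bar\phi$ are generated one child $J'$ at a time, by the laws $\lambda$ and $\phi$ of level $k-1$. Hence $\EE\|\bar\lambda-\bar\phi\|\le\sum_{J'}e(J')$. By Lemma~\ref{lem:maps}(ii), the proportion of $u$ on which $f_k$ and $\bar f_k$ differ is at most $\|\bar\phi-\bar\lambda\|+\|\mu_x-Q_x\|$, and this also bounds $\|\phi-\bar\phi\|$. Finally, $\lambda$ and $\bar\lambda$ have the same first marginal, so $\PP(U^{(k)}_J\ne U^{(k-1)}_J\mid\beta)=\EE\|\lambda-\bar\lambda\|$. Together, these give
\[
\PP(J\text{ is not good}\mid\beta)\le C\Big(e(J)+\sum_{J'}e(J')\Big).
\]

Now let $J$ be the $k$-block containing $t$. If $|J|<D_k^+$, each term on the right is at most $D_k^{-\eta+o(1)}$, by \eqref{eq:pnk}. The expected number of $(k-1)$-marks within distance $D_k^+$ of $t$ is $D_k^{o(1)}$. With \eqref{eq:long}, it follows that $J$ is good except with probability $D_k^{-\eta+o(1)}$. By the Borel--Cantelli lemma, $U=\lim_kU^{(k)}$ exists almost surely. If all blocks of level at least $j$ containing $t$ are good, then $U=U^{(k)}$ on the one of level $k$, for each $k\ge j$. This proves (i).

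For (ii), let $k$ be largest with $D_k^+\le\Delta$, and let $J=(a,b]$ be the $k$-block containing $0$. The time $a$ is determined by $\beta_{<0}$, and $a\ge-\Delta$ with probability tending to $1$. For $r\le a$, set $U'_r=U^{(i)}_r$, where $i$ is the highest level at which the block containing $r$ ends by time $a$. Then $U'$ is a function of $(X,\beta,V)$ up to time $a$. With probability tending to $1$, all blocks of level greater than $k$ containing $0$ are good, and in that case $U_{\le a}=U'$ and $U_J=U^{(k)}_J$.

Given $\beta$, and given $X$ and $V$ up to time $a$, the law of $U^{(k)}_J$ is within $\|\mu_x-P_x\|$ of uniform, by \eqref{eq:lambdaphi}. The mean of this distance tends to $0$, by \eqref{eq:long} and \eqref{eq:eJ}. So, at a cost in total variation that tends to $0$, we may replace $X_{\le-\Delta}$ by $X_{\le\min\{a,-\Delta\}}$, and $U_{\le0}$ by $U'$ followed by fresh uniform symbols. After this replacement the independence in (ii) is exact.
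\end{proof}

\subsection{Programs}\label{sec:programs}

Let $K$ be large. Let $\Delta_K$ be the least power of $2$ that is at least $D_K^{\gamma-\eta}$, and let $\cD_K$ be the set of powers of $2$ in $[\Delta_K,2D_K^+]$. Then $|\cD_K|\le2K^3$. A block $(a',b']$ of level $k\le K$ is \emph{early} if $a'-a<n_k$, where $a$ is the left endpoint of the $K$-block containing it. No $0$-block is early, and the ancestors of an early block, up to level $K$, are early.

Fix a time $t$, let $a$ be the last $K$-mark before $t$, and suppose that
\begin{equation}\label{eq:age}
\Delta_K\le t-a<D_K^+ .
\end{equation}
The blocks of level at most $K$ contained in $(a,t]$ form a forest. An \emph{instruction} is a pair $(J,i)$, where $J$ is an early block in this forest and $1\le i\le|A|^{|J|}$. It \emph{ends} at the right endpoint of $J$, and its \emph{cost} is $2\log i+2\log D_K$. A \emph{program} is a set of instructions on disjoint blocks.

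A program writes a word on $(a,t]$ by processing the roots of the forest from left to right. Let $y$ be the word written so far. A $k$-block $J$ is processed as follows.
\begin{enumerate}[(1)]
\item If $J$ carries an instruction $(J,i)$, write the word of rank $i$ in the $(U_J,y)$-ordering.
\item If $J$ is not early, write $f_k(y,U_J)$.
\item Otherwise, process the children of $J$ in order.
\end{enumerate}
In case (1) the word $y$ is shorter than $n_k$, and in case (2) it has at least $n_k$ letters, so both rules make sense.

A program is \emph{admissible} if, for every $d\in\cD_K$, the instructions ending in $(t-d,t]$ have total cost at most $d/\Delta_K$. The words written by admissible programs are the \emph{candidates} at level $K$ and time $t$. They depend only on $\beta$ and $U$ on $[t-2D_K^+,t]$. The empty program is admissible, so there is at least one candidate.

\begin{lem}\label{lem:programs}
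The following hold for all large $K$.
\begin{enumerate}[(i)]
\item Two candidates that agree on $(a,t-2\Delta_K]$ are equal.
\item For $d\in\cD_K$, at most $e^{1+d/\Delta_K}$ candidates have a given restriction to $(a,t-d]$.
\item With probability at least $1-D_K^{-c}$, condition \eqref{eq:age} holds and some candidate agrees with $X$ on $(a,t-\Delta_{K-1}]$.
\end{enumerate}
\end{lem}

\begin{proof}
The word written on $(t-d,t]$ is determined by the word written on $(a,t-d]$ and the instructions ending in $(t-d,t]$. Every instruction costs more than $2$, so an admissible program has none ending in $(t-2\Delta_K,t]$. This proves (i). The sum of $e^{-\mathrm{cost}}$ over all possible instructions is at most $(K+1)D_K^+D_K^{-2}\sum_ii^{-2}\le1$. Hence the sum of $e^{-\text{total cost}}$ over all sets of instructions is at most $e$, which proves (ii).

For (iii), let $j$ be largest with $D_j^+\le\Delta_{K-1}$, so that $D_j=D_K^{\gamma-\eta+o(1)}$. Outside an event of probability $D_K^{-c}$, condition \eqref{eq:age} holds, there is a $j$-mark in $[t-\Delta_{K-1},t]$, and the conclusion of Lemma~\ref{lem:coupling}(i) holds. Assume all three.

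Call a $k$-block $J=(a',b']$ \emph{consistent} if $X_J=f_k(X_{\le a'},U_J)$. If $X_J=\bar f_k(X_{\le a'},U_J)$, then the children of $J$ are consistent. A root of the forest either is the $K$-block containing $t$ or has a parent that contains $t$. So all roots of level at least $j$ are consistent, and these roots cover $(a,t-\Delta_{K-1}]$.

Build a program by descending from these roots. At a block that is not early, stop. At an early block on which $f_k$ and $\bar f_k$ agree, pass to the children, which are consistent. At any other early block, give the instruction that writes $X_J$, and stop. This program writes $X$ on $(a,t-\Delta_{K-1}]$. By Lemma~\ref{lem:maps}(iii), its instruction on $J=(a',b']$, if there is one, costs at most
\[
c(J)=C\log D_K+2\log^+\frac{Q_x(X_J)}{Q_y(X_J)},\qquad x=X_{(a'-n_k,a']},\quad y=X_{(a,a']}.
\]

It remains to show that the program is usually admissible. Place the mass $c(J)$ at the right endpoint of $J$, for every early block of level at most $K$ on the whole line. This gives a stationary sequence, and we bound its mean. Write $\mu=\mu_{X_{\le a'}}$. For any law $Q$ determined by the past, $\EE\log^+(Q(X_J)/\mu(X_J))\le1$. Therefore
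\begin{align*}
\EE\Big[\log^+\frac{Q_x(X_J)}{Q_y(X_J)}\Bigm|\beta\Big]
&\le2+\EE\Big[\log\frac{\mu(X_J)}{Q_y(X_J)}\Bigm|\beta\Big]\\
&=2+\sum_{r\in J}p(r-a-1).
\end{align*}
For a fixed time $r$, with $a$ the last $K$-mark before it, each value of $r-a-1$ has probability at most $1/D_K$. So the last sum contributes at most $\cE_X(D_K)/D_K+p(D_K)\le CD_K^{-\gamma}$ per unit time at each level.

For $i>0$, the events that $-i$ is a $K$-mark and that $0$ is a $k$-mark are either disjoint or independent. Hence the number of early $k$-blocks per unit time is at most
\[
\frac1{D_K}+\frac{\min\{1,n_k/D_K\}}{D_k}\le\frac1{D_K}+\frac{(n_k/D_K)^\gamma}{D_k}\le3D_K^{-\gamma}.
\]
Summing over the $K$ levels, the mean mass per unit time is at most $D_K^{-\gamma+o(1)}$. By Markov's inequality, the probability that $(t-d,t]$ has mass greater than $d/\Delta_K$ for some $d\in\cD_K$ is at most $|\cD_K|\Delta_KD_K^{-\gamma+o(1)}=D_K^{-\eta+o(1)}$.
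\end{proof}

\section{Random Markov models}\label{sec:models}

\subsection{The relay}

The model will display $\beta$, $U$, a further sequence of bits $\beta'$, and a sequence of signals $Y$. Each level reads its own signals, works out the recent part of $X$, and signals this to the level below.

Let $\beta'_t$ be fair bits and let $\zeta_t$ be uniform on $[0,1]$. The two parts of Theorem~\ref{thm:main} differ only in the choice of a background noise $\nu_t$ and of signal strengths $q_K$:
\begin{enumerate}[(a)]
\item $\nu_t=0$ and $q_K=D_K^{-(\gamma-2\eta)}$;
\item $\nu_t$ is a fair sign and $q_K=D_K^{-(\gamma-2\eta)/2}$.
\end{enumerate}
All these variables are independent of each other and of $(X,\beta,V)$. Call $t$ a \emph{$K$-slot} if the run of zeros of $\beta'$ ending at $t$ has length exactly $K$. This has probability $\theta_K=2^{-K-1}$. Only levels $K\ge K_0$ are used, where $K_0$ is a large constant.

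Let $\ell_K(t)$ be the distance from $t$ to the last $K$-mark before $t$, capped at $D_K^+$. A \emph{message} at level $K$ is a word of length at most $D_K^+$ or the symbol $\bot$. The \emph{correct} message at time $t$ is the possibly empty word
\[
X_{(t-\ell_K(t),\,t-\Delta_K]}.
\]
For each $K$, take a table $\chi_K(\ell,M)$ of independent fair signs, indexed by $1\le\ell\le D_K^+$ and messages $M$. Take also a \emph{margin} $\tau_K$, uniform on $[0,1/4]$. The tables and margins are independent of each other and of everything else. They will be frozen at the end.

\smallskip
\noindent\emph{Sending.} Given messages $M_K(t)$, set, at each $K$-slot $t$,
\begin{equation}\label{eq:send}
Y_t=\begin{cases}\chi_K(\ell_K(t),M_K(t))&\text{if }\zeta_t<q_K,\\ \nu_t&\text{otherwise.}\end{cases}
\end{equation}
At slots of level less than $K_0$, set $Y_t=\nu_t$.

\smallskip
\noindent\emph{Receiving.} Let $K>K_0$, and let $a$ be the last $K$-mark before $t$. If \eqref{eq:age} fails, set $M_{K-1}(t)=\bot$. Otherwise, for each candidate $w$ and each $d\in\cD_K$ with $d\le t-a$, let
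\[
S_d(w)=\frac1{q_K\theta_Kd}\sum_{\substack{r\in(t-d,t]\\ r\text{ a $K$-slot}}}Y_r\,\chi_K\big(r-a,\,w_{(a,r-\Delta_K]}\big),
\qquad S(w)=\min_dS_d(w).
\]
A candidate $w$ \emph{wins} if $S(w)>S(w')+\tau_K$ for every other candidate $w'$. If $w$ wins, let $M_{K-1}(t)$ be its restriction to $(t-\ell_{K-1}(t),t-\Delta_{K-1}]$. If no candidate wins, set $M_{K-1}(t)=\bot$.

\smallskip
These rules pass messages downwards, and there is no top level from which to start. For $N\ge K_0$, define the \emph{$N$-th system} by taking $M^N_N(t)$ to be the correct message for all $t$ and applying the rules at levels $N,N-1,\dots,K_0$. In this system, $Y^N_t=\nu_t$ at slots of level greater than $N$. All the systems use the same random variables.

\begin{lem}\label{lem:relay}
If $K_0$ is large enough, there is $c>0$ such that, for all $N\ge K\ge K_0$ and all $t$,
\begin{enumerate}[(i)]
\item $\PP(M^N_K(t)\text{ is not correct})\le D_K^{-c}$;
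\item $\PP(M^N_K(t)\ne M^{N+1}_K(t))\le3^{N^2}D_N^{-c}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $e_K$ be the probability in (i), which does not depend on $t$. We claim that, for $K_0<K\le N$,
\begin{equation}\label{eq:recursion}
e_{K-1}\le D_K^{-c}+3^Ke_K .
\end{equation}
Consider the following three conditions.
\begin{enumerate}[(1)]
\item The event in Lemma~\ref{lem:programs}(iii) holds. Let $w^*$ be a candidate that it provides.
\item For every $d\in\cD_K$, the number of $K$-slots in $(t-d,t]$ lies between $0.9\theta_Kd$ and $1.1\theta_Kd$.
\item For every $d\in\cD_K$, at most $0.1\theta_Kd$ of the messages $M^N_K(r)$ with $r\in(t-d,t]$ are incorrect.
\end{enumerate}
The number of slots in (2) has variance at most $(2K+3)\theta_Kd$, so (2) fails with probability at most $D_K^{-c}$. By Markov's inequality, (3) fails with probability at most $10|\cD_K|e_K/\theta_K\le3^Ke_K$.

Condition on $X,\beta,\beta',V$, on the tables and margins of levels greater than $K$, and on $(\zeta,\nu)$ at the slots of those levels. This fixes the candidates and the messages at level $K$. Assume (1)--(3). The summands of $S_d(w)$ are then independent, since different times $r$ use different entries of $\chi_K$. The summand at $r$ is bounded by $1$. Its mean is $q_K$ if $w_{(a,r-\Delta_K]}=M_K^N(r)$, and $0$ otherwise. Its second moment is $q_K$ in case (a) and $1$ in case (b). In both cases, Bernstein's inequality gives
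\begin{equation}\label{eq:bernstein}
\begin{split}
\PP\big(|S_d(w)-\EE S_d(w)|>0.1\big)&\le2\exp\big(-c\,\theta_KD_K^{-\gamma+2\eta}d\big)\\
&\le2\exp\big(-c\,\theta_KD_K^{\eta}\,d/\Delta_K\big),
\end{split}
\end{equation}
where the probability and expectation are conditional.

Since $\Delta_K\ge\Delta_{K-1}$, the word $w^*_{(a,r-\Delta_K]}$ is the correct message for every $r\in(a,t]$. So $\EE S_d(w^*)\ge0.8$ for all $d$.

Let $w\ne w^*$ be another candidate, and let $v$ be the first time at which the two differ. By Lemma~\ref{lem:programs}(i), $t-v\ge2\Delta_K$. Choose $d=d(w)\in\cD_K$ with $2d\le t-v<4d$. For every $r\in(t-d,t]$ we have $r-\Delta_K\ge v$, so $w_{(a,r-\Delta_K]}$ is not the correct message. Hence $\EE S_d(w)\le0.1$. Moreover, $w$ agrees with $w^*$ on $(a,t-4d]$. By Lemma~\ref{lem:programs}(ii), at most $e^{1+4d/\Delta_K}$ candidates have a given value of $d$.

Since $\theta_KD_K^\eta=D_K^{\eta-o(1)}$, a union bound in \eqref{eq:bernstein} shows that, except with probability $D_K^{-c}$, we have $S(w^*)\ge0.7$ and $S(w)\le0.2$ for all $w\ne w^*$. In that case $w^*$ wins and $M^N_{K-1}(t)$ is correct. This proves \eqref{eq:recursion}. As $e_N=0$, it follows that $e_K\le\sum_{i>K}3^{i^2}D_i^{-c}$. Since $D_i=2^{i^3}$, this gives (i) with a smaller $c$.

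Let $\pi_K$ be the probability in (ii). By (i) for the $(N+1)$-th system, $\pi_N\le D_N^{-c}$. So it suffices to show that $\pi_{K-1}\le3^K\pi_K$ for $K_0<K\le N$.

The variable $\zeta_r$ at a $K$-slot is independent of the messages at level $K$. Hence the probability that $r$ is a $K$-slot with $Y^N_r\ne Y^{N+1}_r$ is at most $q_K\pi_K$. The two systems have the same candidates. The two scores of any candidate differ by at most
\[
\Gamma=\sum_{d\in\cD_K}\frac2{q_K\theta_Kd}\,\#\{K\text{-slots }r\in(t-d,t]:Y^N_r\ne Y^{N+1}_r\},
\]
and $\EE\Gamma\le2|\cD_K|\pi_K/\theta_K$.

Suppose that the two messages at level $K-1$ differ. Then some candidate $w$ wins in one system and not in the other. So $\tau_K$ lies between the two values of $S(w)-\max_{w'\ne w}S(w')$, which differ by at most $2\Gamma$. There are at most two possibilities for $w$, namely the unique maximizer of the score in either system. Since $\tau_K$ is independent of the scores and of $\Gamma$, and has density $4$,
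\[
\pi_{K-1}\le16\,\EE\Gamma\le32|\cD_K|2^{K+1}\pi_K\le3^K\pi_K.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We restate the theorem for convenience.

\begin{thmmain}
Let $X$ be an ergodic process on a finite alphabet with $\cE_X(n)=O(n^\delta)$, where $0\le\delta<1$. Then $X$ has a random Markov model with $\PP(L_0>n)=O(n^{-\alpha})$ for every $\alpha<1-\delta$, and a positive one for every $\alpha<(1-\delta)/2$.
\end{thmmain}

\begin{proof}
The bound in Lemma~\ref{lem:relay}(ii) is summable in $N$. So, almost surely, every $M_K^N(t)$ is eventually constant as $N\to\infty$, and hence so is every $Y_t^N$. The limits $M_K(t)$ and $Y_t$ obey the sending and receiving rules at all levels, and $M_K(t)$ is incorrect with probability at most $D_K^{-c}$. By Fubini's theorem, we may fix the tables and margins so that the convergence still holds almost surely and
\begin{equation}\label{eq:correct}
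\sum_K\PP(M_K(0)\text{ is not correct})<\infty .
\end{equation}
Define
\[
O_t=(\beta_t,\beta'_t,U_t),\qquad G_t=(O_t,Y_t),\qquad G^N_t=(O_t,Y^N_t).
\]
The alphabet of $G$ is $\{0,1\}^2\times\cU\times\{-1,0,1\}$ in case (a), and $\{0,1\}^2\times\cU\times\{-1,1\}$ in case (b).

\smallskip
\noindent\emph{The process $G$ is a model of $X$.} By construction, $G$ is a factor of $X$ and the i.i.d.\ process $(\beta,\beta',V,\zeta,\nu)$. By the receiving rule, every message is a function of $G$. If $M_K(\Delta_K)$ is correct and there is no $K$-mark in $[0,\Delta_K)$, then its last letter is $X_0$. By \eqref{eq:correct}, and since $\Delta_K/D_K\to0$, this has probability tending to $1$. So $X$ is measurable with respect to $G$, and Theorem~\ref{thm:thou} applies.

\smallskip
\noindent\emph{The fresh randomness.} We claim that $O_0$ is uniform, and that the three items
\[
O_0,\qquad(\zeta_0,\nu_0),\qquad(G_{<0},\zeta_{<0})
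\]
are independent. The past $G^N_{<0}$ is a function of $X_{\le-\Delta_N}$ and of $(\beta,\beta',U,\zeta,\nu)_{<0}$. The sequences $\beta'$, $\zeta$ and $\nu$ are i.i.d.\ and independent of $(X,\beta,U)$. So Lemma~\ref{lem:coupling}(ii) shows that the claim holds for $G^N$ in place of $G$, up to an error in total variation that tends to $0$. Since $G^N\to G$ almost surely on every finite window, the claim follows.

\smallskip
\noindent\emph{The look-back distances.} Let $R_K=2D_{K+1}^+$. Whether $t$ is a $K$-slot is determined by $O_t$ and $G_{[t-R_K,t)}$. If it is, then $\ell_K(t)$ and $M_K(t)$ are determined by the same data, because the receiving rule at level $K+1$ does not use $Y_t$. Set
\[
L_t=\begin{cases}1&\text{if }\zeta_t\ge q_{K_0},\\ R_K&\text{if }q_{K+1}\le\zeta_t<q_K,\ K\ge K_0.\end{cases}
\]
If $\zeta_t\ge q_{K+1}$, then $Y_t=\nu_t$ unless $t$ is a slot of level at most $K$. Thus, by \eqref{eq:send}, $G_t$ is a function of $O_t$, $\zeta_t$, $\nu_t$ and $G_{[t-L_t,t)}$. Together with the claim, this shows that $G$ is a random Markov process with look-back distances $(L_t)$.

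Given $n$, let $K\ge K_0$ be least with $R_K>n$. Then $\PP(L_0>n)=q_K$, and $D_K=n^{1+o(1)}$. Hence
\[
\PP(L_0>n)=
\begin{cases}
n^{-(\gamma-2\eta)+o(1)}&\text{in case (a),}\\
n^{-(\gamma-2\eta)/2+o(1)}&\text{in case (b).}
\end{cases}
\]
The sending and receiving rules make sense for every past, so they define a $g$-function for $G$ with $\var_n\le\PP(L_0>n)$. In case (b), this $g$-function is at least $(1-q_{K_0})/(8|\cU|)$ everywhere. Since $\gamma-2\eta\to1-\delta$ as $\eta\to0$, the theorem follows.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Proofs of Proposition \ref{prop:easy} and Theorem \ref{thm:sharp}}

\begin{proof}[Proof of Proposition \ref{prop:easy}]
Let $X$ be a random Markov process. Since $L_0$ is independent of the past,
\[
p(i)=I(X_0;X_{<-i}\mid X_{[-i,-1]})\le I(X_0;X_{<-i}\mid X_{[-i,-1]},L_0).
\]
The conditional information vanishes on $\{L_0\le i\}$ and is otherwise at most $\log|A|$. So $p(i)\le\PP(L_0>i)\log|A|$.

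Now let $X$ be positive. The quantity $p(i)$ is the mean relative entropy of the law of $X_0$ given the whole past with respect to its law given the last $i$ letters. These laws differ by at most $\var_i$ at each letter. Bounding relative entropy by the $\chi^2$ divergence gives $p(i)\le|A|\var_i^2/\inf g$. Summing over $i<n$ proves both statements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Choose a set $F$ of non-negative integers of density $\delta$, with both $F$ and its complement infinite. Let $s(k)=|F\cap[0,k)|$. Let $\theta$ be a Haar-random $2$-adic integer, and let $\pi(\theta)$ be the sequence of its digits at the positions in $F$. Given $\theta$, attach independent fair bits to the distinct values of $\pi(\theta+t)$, $t\in\ZZ$. Let $Z_t$ be the bit attached to $\pi(\theta+t)$. This process is stationary.

Call an interval of length $2^k$ \emph{aligned} if $\theta+t\equiv0\pmod{2^k}$ at its first point $t$. Given $\theta$, an aligned interval displays $2^{s(k)}$ independent bits, each $2^{k-s(k)}$ times, in a pattern that depends only on $k$.

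Since $s(k)\to\infty$, the times at which any one bit is displayed have density zero, uniformly in the bit. So the ergodic averages of a cylinder function have conditional variance tending to $0$, given $\theta$. Their conditional means converge to a constant, because adding $1$ is ergodic. Hence $Z$ is ergodic. An interval of length $2^k$ meets at most two aligned ones, so
\[
H(Z_{[1,2^k]})\le(k+2^{s(k)+1})\log2 .
\]
As $k-s(k)\to\infty$, the entropy of $Z$ is zero, and $\cE_Z(n)=O(n^{\delta'})$ for all $\delta'>\delta$.

Let $G$ be an extension of $Z$ on a finite alphabet. There is an $m$ and a function $\hat Z_0$ of $G_{[-m,m]}$ with $\PP(\hat Z_0\ne Z_0)\le1/16$. Let $\hat Z$ be the corresponding process, and let $n=2^{k+1}$. By the Rokhlin--Sinai theorem~\cite{RS}, a zero-entropy factor of $G$ is measurable with respect to $G_{\le-m}$. Therefore
\[
I(Z_{[1,n]};\hat Z_{[1,n]})\le I(G_{\le-m};G_{(-m,n+m]})=\cE_G(n+2m).
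\]
Given $\theta\bmod2^k$, the window $[1,n]$ contains an aligned interval in a known position. Guess each of its $2^{s(k)}$ bits by a majority vote of $\hat Z$ over the places where that bit is displayed. The expected number of disagreements between $Z$ and $\hat Z$ in the window is at most $2^k/8$, so the expected proportion of wrong guesses is at most $1/4$. By Fano's inequality, the mutual information conditional on $\theta\bmod2^k$ is at least $c\,2^{s(k)}$. Removing the conditioning costs at most $k\log2$. Hence
\[
\cE_G(2^{k+1}+2m)\ge c\,2^{s(k)}-k\log2 .
\]
Since $s(k)/k\to\delta$, the theorem follows.
\end{proof}

\subsection{Examples}

The first example shows how abruptly the picture changes at the classical thresholds.

\begin{example}
Suppose that an ergodic process has at most $\exp(n^{o(1)})$ possible words of length $n$. Then its excess entropy is $n^{o(1)}$. This applies to the natural codings of irrational rotations and of ergodic interval exchanges, and to primitive substitutions. By Theorem~\ref{thm:main}, each such system has a random Markov model with $\PP(L_0>n)=O(n^{-\alpha})$ for every $\alpha<1$, and a positive model with $\var_n=O(n^{-\alpha})$ for every $\alpha<1/2$. By~\cite{JOP}, no non-trivial system of this kind is even a factor of a positive $g$-measure with $\var_n=o(n^{-1/2})$.
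\qed
\end{example}

The processes of Theorem~\ref{thm:sharp} show that the extension theorem of \cite{KKW} holds at no uniform polynomial rate.

\begin{example}
Let $Z$ be as in Theorem~\ref{thm:sharp}. By Proposition~\ref{prop:easy}, $Z$ is not a factor of any random Markov process on a finite alphabet with $\PP(L_0>n)=O(n^{-\alpha})$ if $1-\delta<\alpha<1$. Nor is it a factor of any positive uniform martingale on a finite alphabet with $\var_n=O(n^{-\alpha})$ if $(1-\delta)/2<\alpha<1/2$. Every smaller exponent is attained, by Theorem~\ref{thm:main}. For $\delta=1$, no positive exponent is possible.
\qed
\end{example}

The theorem also applies to systems that have no zero-entropy factor.

\begin{example}\label{ex:TT}
The $T,T^{-1}$ process records the steps of a simple random walk and the colours that it sees in an independent fair binary scenery. It is $K$~\cite{Mei} and not Bernoulli~\cite{Kal82}, so the same is true of all its models. Its entropy is $\log2$, and its excess entropy is $\log2$ times the expected number of sites visited, which is $O(\sqrt n)$. Hence it has a random Markov model with $\PP(L_0>n)=O(n^{-\alpha})$ for every $\alpha<1/2$, and a positive model with $\var_n=O(n^{-\alpha})$ for every $\alpha<1/4$.
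\qed
\end{example}

\section{Conclusion}\label{sec:open}

Corollary~\ref{cor:exponents} determines the best polynomial regularity of a random Markov process, or of a positive $g$-function, within a class of systems that differ by Bernoulli factors. The results leave several questions open.

The Bernoulli factor in Theorem~\ref{thm:main} comes from displaying the auxiliary sequences in the model, and our proof does not remove it. When $X$ has positive entropy, one could ask for a process with the same rate of decay that is isomorphic to $X$ itself. This would follow from a form of the weak Pinsker theorem~\cite{Austin} that keeps control of the excess entropy of the small factor.

We have not shown that the $g$-functions constructed here have only one $g$-measure. It would be interesting to know whether requiring uniqueness changes the exponents.

The arguments lose a factor $n^{o(1)}$, so they do not decide the endpoints $\alpha=1-\delta$ and $\alpha=(1-\delta)/2$. They also give nothing for processes whose excess entropy is $n^{1-o(1)}$ in every model, beyond the fact that no polynomial rate is then possible.

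Finally, Example~\ref{ex:TT} shows that the $T,T^{-1}$ process has $\delta(X)\le1/2$. We expect equality, which would make $1/4$ the exact exponent for its positive models.

\end{document}
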